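\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{def-theorem}[subsection]{Theorem-Definition}
\numberwithin{equation}{subsection}
\def\ord{\operatorname{ord}}
\def\vol{\operatorname{vol}}
\def\Spec{\operatorname{Spec}}
\def\Jac{\operatorname{Jac}}
\def\Ind{\operatorname{Ind}}
\def\Var{{\rm Var}}
\def\pt{{\rm pt}}
\def\AA{{\mathbb A}}
\def\Af{{\mathbf A}}
\def\LL{{\mathbb L}}
\def\ZZ{{\mathbb Z}}
\def\one{{\mathbf 1}}
\def\cC{{\mathscr C}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}

\begin{document}

\title[Motivic integration in mixed characteristic]{Motivic integration in mixed characteristic with values in the Grothendieck ring of varieties}
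\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Cluckers and Loeser \cite{CL} have defined motivic integrals, with a Fubini Theorem and a change of variables formula, over Henselian discretely valued fields of mixed characteristic. These integrals lie in a Grothendieck ring of first order formulas, and they have been turned into classes of varieties only up to universal homeomorphism. The purpose of this paper is to give the whole formalism, in the semi-algebraic and in the subanalytic language, values in the usual Grothendieck ring of varieties. A second purpose is to do so without assuming that the residue field is perfect.

Here is an example. Let $R$ be a complete discrete valuation ring with fraction field $K$ and perfect residue field $k$. Let $X$ be a smooth $K$-variety with a gauge form $\omega$ and a weak N\'eron model $\cX$, and consider the sum
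$$
\sum_{C\in\pi_0(\cX_k)}[C]\,\LL^{-\ord_C\omega}.
$$
That this sum does not depend on $\cX$ is a basic result of Loeser and Sebag \cite{LS}, \cite{Se}. Nicaise and Sebag \cite{NS} observed that in mixed characteristic the proof only works in the \emph{modified} Grothendieck ring, where universally homeomorphic varieties are identified. The reason is that Greenberg schemes have the expected points only over perfect fields. The modified ring has been used ever since, see \cite{CNS}, and it is the target of the comparison morphism $\delta$ of \cite[Section 12]{CL}. Later work has enlarged the admissible languages \cite{CHRV}, removed the bound on ramification for integrals over local fields \cite{CH1}, and produced universal invariants in residue characteristic zero \cite{SV}, but to our knowledge it has left this point unchanged. Meanwhile Annala, Satriano and Sundbo \cite[Section 5]{ASS} have shown, under a conjecture implied by resolution of singularities, that the modified ring is a proper quotient, in which Hodge numbers are lost.

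Put $\AA=\ZZ[\LL,\LL^{-1},((1-\LL^{-i})^{-1})_{i>0}]$. For a $k$-variety $Z$, let $\cC(Z)$ be the ring of constructible motivic functions of \cite{CL}. Our main result, Theorem \ref{main}, gives for any residue field $k$ a canonical linear map
$$
\Delta_Z:\cC(Z)\longrightarrow K_0(\Var_Z)\otimes_{\ZZ[\LL]}\AA
$$
which sends the class of a variety to itself and commutes with direct images. Thus an identity between classes of varieties obtained from the formalism of \cite{CL} holds without radicial relations and without completion. When $k$ is perfect, $\Delta_Z$ is a ring morphism. It becomes an \emph{isomorphism} if formulas are interpreted in valued fields whose residue field is separably closed of infinite degree of imperfection. This should be compared with the result of \cite{NS} that the Grothendieck ring of algebraically closed fields is the modified ring.

We use two tools. The first is a measure on sets defined by congruences, built from N\'eron's dilatations \cite[3.2]{BLR} instead of Greenberg schemes. It exists over every discrete valuation ring, of any characteristic, and satisfies a Fubini Theorem and a change of variables formula in the Grothendieck \emph{semi-ring} with $\LL$ inverted (Theorems \ref{fubini} and \ref{cov}). At this level the gain is unconditional, since the semi-ring distinguishes an elliptic curve from a non-isomorphic Frobenius twist. The second tool, Theorem \ref{vanish}, says that a function has integral zero as soon as each of its values is a combination of varieties without separable points. It allows us to handle quantifiers.

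One might hope to keep values in the semi-ring for all definable sets. We show in Proposition \ref{signs} that this is impossible. In equal characteristic $p$ we measure only sets defined modulo a power of the uniformizer, and we do not prove rationality of zeta functions there. We end with the example above, for which the sum is well defined already in the semi-ring.

\section{Grothendieck rings and $p$-independence}

\subsection{}\label{G}
A variety is a separated scheme of finite type over a field. For a variety $Z$, let $K_0^+(\Var_Z)$ be the semi-ring of $Z$-varieties up to piecewise isomorphism and $K_0(\Var_Z)$ the associated ring. Write $\cM_Z^+$ and $\cM_Z$ for their localizations at the class $\LL$ of the affine line $\Af^1_Z$. An equality between classes involves finitely many varieties and morphisms. By spreading out and Noetherian induction one gets two standard facts, for $\cM^+$ as well as for $\cM$.
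\begin{itemize}
\item[(G1)] The functor $E\mapsto\cM^+_E$ commutes with directed unions of fields.
\item[(G2)] An element of $\cM_Z^+$ is determined by its values in $\cM^+_{\kappa(z)}$, where $z$ runs over the points of the scheme $Z$.
\end{itemize}
A function $z\mapsto\alpha(z)\in\cM^+_{\kappa(z)}$ is called constructible if it comes from $\cM_Z^+$. If $Z$ is an $E$-variety, we write $\int_Z\alpha\in\cM_E^+$ for its direct image.

\subsection{}
Let $E$ have characteristic $p>0$. A family $\fa$ in $E$ is $p$-independent if the monomials $a^I$ in its members, with all exponents $<p$, are linearly independent over $E^p$. Let $N_E(\fa)\subset\cM_E$ be the $\ZZ[\LL^{-1}]$-span of the classes of those $V$ for which $\fa$ is $p$-dependent in $\kappa(v)$ for every $v\in V$. This is an ideal. It is zero if $\fa$ is empty, and it is $\cM_E$ if $\fa$ is $p$-dependent in $E$.

An extension of $E$ is separable if and only if a given $p$-basis of $E$ stays $p$-independent in it. Hence, for $\fa$ a $p$-basis, $N_E:=N_E(\fa)$ does not depend on $\fa$. We write $\equiv$ for congruence modulo $N_E$. For a finite tuple $a$ and an element $b$, let $V(b/a)$ be the affine variety in the variables $\lambda_I$ given by
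$$
\sum_I\lambda_I^p\,a^I=b.
$$
The difference of two distinct solutions in a field is a $p$-dependence relation for $a$ in that field.

\begin{lem}\label{N}
\begin{enumerate}
\item The ring $\cM_E/N_E(\fa)$ commutes with directed unions of pairs $(E,\fa)$. If $Z$ is an $E$-variety and $\alpha\in\cM_Z$ satisfies $\alpha(z)\in N_{\kappa(z)}(\fa)$ for all $z$, then $\int_Z\alpha\in N_E(\fa)$.
\item If $\alpha\in N_E(\fa,b)$, then $[V(b/a)]\alpha-\alpha\in N_E(\fa)$ for some finite subfamily $a$ of $\fa$.
\item For $a=(a_1,\ldots,a_r)$ in $E$, the product $\prod_{j}(1-[V(a_j/a_{<j})])$ is $\equiv1$ if $a$ is $p$-independent, and $\equiv0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\fa$ is $p$-dependent at all points of $V$. By Noetherian induction, $V$ has a finite partition into pieces carrying a relation $\sum\lambda_I^pa^I=0$, with $a\subset\fa$ finite and the $\lambda_I$ regular functions, one of which is $1$. Such relations descend along directed unions and spread out from a generic point. This gives (1), in the same way as (G1) and (G2).

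For (2), choose a finite $a$ such that $\alpha$ is a combination of classes $[V]$ with $(a,b)$ $p$-dependent at all points of $V$. After a partition, either $a$ is $p$-dependent at all points of $V$, or $b=\sum\lambda_I^pa^I$ with $\lambda$ regular on $V$. In the first case $[V]$ and $[V\times V(b/a)]$ lie in $N_E(\fa)$. In the second case the graph of $\lambda$ is a closed copy of $V$ in $V\times V(b/a)$, and $a$ is $p$-dependent at all points outside it.

For (3), suppose that $a_{<j}$ is $p$-independent. If $a_{\le j}$ is too, all residue fields of $V(a_j/a_{<j})$ are inseparable over $E$, so its class is $\equiv0$. If not, this variety has a rational point and all its other residue fields are inseparable over $E$, so its class is $\equiv1$.
\end{proof}

\section{Cylinders and dilatations}\label{sec:dil}

\subsection{}
In this section and the next, $R$ is any discrete valuation ring, with uniformizer $\pi$, fraction field $K$ and residue field $k$. A \emph{$\pi$-ring} is a regular local $R$-algebra $A$ with $\pi\in\fm_A\setminus\fm_A^2$. Its residue field is written $\kappa(A)$. Morphisms of $\pi$-rings are local $R$-algebra morphisms. The letter $O$ always denotes a $\pi$-ring of dimension one, that is, a discrete valuation ring over $R$ with uniformizer $\pi$. We do not require $\kappa(O)$ to be separable over $k$. A \emph{point} of $A$ is a morphism $A\to O$.

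A \emph{cylinder of depth $\le m$} on a Noetherian $R$-scheme $X$ is a collection of subsets $S(O)\subset X(O)$ which is given, on each member of a finite affine open cover, by a Boolean combination of inequalities $\ord f\ge j$ with $f$ regular and $1\le j\le m$. An example is the tube $]V[$ of points reducing into a subvariety $V$ of the special fiber. Over a $\pi$-ring $A$ we only consider $O$-points for which $A\to O$ is local. In particular, two cylinders on $A$ are identified if they contain the same points of $A$.

\subsection{}
Call $x=(x_1,\ldots,x_c)$ \emph{coordinates} on $A$ if $(\pi,x)$ is part of a regular system of parameters, and \emph{full coordinates} if moreover $(\pi,x)=\fm_A$. The dilatation
$$
A[x/\pi]=A[U_1,\ldots,U_c]/(\pi U_i-x_i)_i
$$
has closed fiber $\Af^c_{\kappa(A)}$. For $y$ in this fiber, $\pi$ and the $\pi U_i-x_i$ are part of a regular system of parameters of $A[U]_y$, so $A[x/\pi]_y$ is a $\pi$-ring. If $x$ is full, then $A[x/\pi]=A[\fm_A/\pi]$ does not depend on $x$, and we call the rings $A[x/\pi]_y$ the \emph{successors} of $A$. The successor at the generic point has dimension one, so $A$ has a point.

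\begin{def-theorem}\label{theta}
There is a unique way to attach to every $\pi$-ring $A$ and every cylinder $S$ on $A$ an element $\theta_A(S)$ of $\cM^+_{\kappa(A)}$ such that the following hold.
\begin{enumerate}
\item $\theta_A(S)$ is $1$ if $S$ contains all points of $A$, and $0$ if it contains none.
\item Let $S$ be a cylinder on a Noetherian $R$-scheme $X$. Let $Z\subset X$ be a locally closed subscheme which is a variety over some field and along which the local rings of $X$ are $\pi$-rings. Then $z\mapsto\theta_{\mathcal O_{X,z}}(S)$ is constructible on $Z$.
\item For all coordinates $x=(x_1,\ldots,x_c)$ on $A$,
$$
\theta_A(S)=\LL^{-c}\int_{y\in\Af^c_{\kappa(A)}}\theta_{A[x/\pi]_y}(S).
$$
\end{enumerate}
Moreover, $\theta_A$ is additive on disjoint unions, and one has:
\begin{enumerate}
\item[(4)] If $A\to B$ is a flat morphism of $\pi$-rings with geometrically regular closed fiber, then $\theta_B(S)$ is the base change of $\theta_A(S)$ to $\kappa(B)$.
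\end{enumerate}
\end{def-theorem}

\begin{proof}
We use induction on the depth $m$, for all $A$ at once. For $m=0$ we define $\theta$ by (1), and the other statements are clear.

Let $m>0$. Call coordinates $x$ \emph{adapted} if each function $f$ in a given description of $S$ is a unit or lies in $(\pi,x)$. Then $S$ has depth $\le m-1$ on $A[x/\pi]$, since each non-unit $f$ can be replaced by $f/\pi$. Full coordinates are adapted. So we can, and must, define $\theta_A(S)$ by (3) for full coordinates. By induction this depends only on the points of $S$, agrees with the earlier definition in depth $\le m-1$, and is additive.

To prove (3), complete $x$ to full coordinates $(x,w)$. On each $B=A[x/\pi]_y$ the $w$ are coordinates, and they are adapted because $(\pi,w)B=\fm_AB$. The rings $B[w/\pi]_{y'}$ are the successors of $A$ lying above $y$. By transitivity of direct images, (3) for $(A,x)$, including the constructibility of the integrand, follows from (3) for all the pairs $(B,w)$. If $x$ is adapted, the latter holds by induction. Thus (3) holds in depth $m$ for adapted coordinates on any $\pi$-ring. It therefore always holds for $(B,w)$, and so it holds for any $x$.

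For (2), by Noetherian induction we may suppose that $Z$ is integral and shrink $X$ around its generic point $\eta$. Take full coordinates $x_1,\ldots,x_c$ at $\eta$. We may suppose that $X=\Spec B$, that $Z$ is regular with ideal $(\pi,x)$, and that each $f$ is invertible or lies in $(\pi,x)$. This ideal has height $c+1$, so the $x$ are coordinates at every point of $Z$. By (3), our function is $\LL^{-c}$ times the direct image of the corresponding function on $\Af^c_Z\subset\Spec B[U]/(\pi U-x)$, which is constructible by induction.

In (4), full coordinates $x$ on $A$ are coordinates on $B$, and $B[x/\pi]=B\otimes_AA[x/\pi]$. The induced morphisms of local rings along the closed fibers are again flat with geometrically regular closed fiber. We conclude by (3) and induction.
\end{proof}

\section{Integration on smooth schemes}

\subsection{}\label{V}
A \emph{chart} over a $\pi$-ring $A$ is a separated $A$-scheme $X$ of finite type whose local rings along the closed fiber $X_{\kappa(A)}$ are $\pi$-rings. For a cylinder $S$ on $X$, put
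$$
I_X(S)=\int_{z\in X_{\kappa(A)}}\theta_{\mathcal O_{X,z}}(S)\ \in\cM^+_{\kappa(A)}.
$$
Smooth schemes are assumed separated, of finite type and of pure relative dimension. They are charts. For $X$ smooth of relative dimension $n$ we put $\vol_A(S)=\LL^{-n}I_X(S)$, and we write $\vol$ for $\vol_R$. The following rules hold.
\begin{itemize}
\item[(V1)] For $Y$ smooth and $S$ a cylinder on $X\times_AY$, one has $\vol_A(S)=\LL^{-n}\int_{z\in X_{\kappa(A)}}\vol_{\mathcal O_{X,z}}(S)$, with constructible integrand.
\item[(V2)] For full coordinates $x_1,\ldots,x_c$ on $A$, one has $\vol_A(S)=\LL^{-c}\int_{y}\vol_{A[x/\pi]_y}(S)$, with constructible integrand.
\item[(V3)] Volumes commute with base change along morphisms as in \ref{theta}(4), for instance along completion.
\item[(V4)] For a subvariety $V\subset\Af^r_{\kappa(A)}$, one has $\vol_A(\,]V[\,\times S)=\LL^{-r}[V]\vol_A(S)$.
\item[(V5)] Let $A=O$, let $t_1,\ldots,t_n$ be \'etale coordinates centered at $x_0\in X(O)$, and let $m_i\ge1$. The set of $x$ with the same reduction as $x_0$ and with $\ord t_i(x)\ge m_i$ for all $i$ has volume $\LL^{-\sum m_i}$.
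\end{itemize}
Indeed, (V1) is transitivity of direct images. For (V2), apply \ref{theta}(3) to the coordinates $x$ on each $\mathcal O_{X,z}$ and integrate over $X_{\kappa(A)}\times\Af^c$ in the two orders. Rule (V3) follows from \ref{theta}(4), and (V4) from (V1) and (V3). Rule (V5) is clear if all $m_i$ are $1$. If $m_1>1$, apply \ref{theta}(3) to the coordinate $t_1$. Only the origin of $\Af^1$ contributes, so one gains a factor $\LL^{-1}$ and lowers $m_1$ by one.

Volumes need not commute with base change when the residue extension is inseparable. The next lemma serves as a substitute.

\begin{lem}\label{limit}
Let $(A_i)$ be a directed system of $\pi$-rings over $A$, with compatible morphisms $A_i\to O$ such that $\varinjlim A_i/\pi=\kappa(O)$. Let $S$ be a cylinder on a smooth $A$-scheme $X$. Then, for $j$ large, $\vol_O(S)$ and all $\vol_{A_i}(S)$ with $i\ge j$ are base changes of $\vol_{A_j}(S)$.
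\end{lem}

\begin{proof}
We prove the same statement for $I_X(S)$, for any separated $X$ of finite type which becomes a chart over $O$ and over all the $A_i$. We use induction on the depth $m$, the case $m=0$ being clear.

The variety $X_{\kappa(O)}$ is regular. As in the proof of \ref{theta}(2), it has a finite partition into pieces $Z=\{g_1=\cdots=g_c=0\}\subset W$ with the following properties. The set $W$ is a principal open of a member of the affine cover describing $S$. The $g$ are part of a regular system of parameters at each point of $Z$. Each function $f$ describing $S$ on $W$ is invertible or lies in $(g)$.

For $j$ large, $W$ comes from an affine open $\Spec B$ of $X_{A_j}$, the $g$ come from $B$, and each $f$ is invertible modulo $\pi$ or lies in $(\pi,g)B$. For $i\ge j$ the corresponding pieces partition $X_{\kappa(A_i)}$, as can be checked after extension to $\kappa(O)$. At a point of such a piece, $\pi$ and the $g$ are linearly independent in the cotangent space of $X_{A_i}$, because their images at a point of $X_O$ above it are. So the $g$ are coordinates there. Hence $X'_Z=\Spec B[U]/(\pi U-g)$ is a chart over $O$ and over each $A_i$ with $i\ge j$. Over each of these rings, \ref{theta}(3) gives
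\begin{equation}\label{dec}
I_X(S)=\sum_Z\LL^{-c(Z)}I_{X'_Z}(S).
\end{equation}
Since $S$ has depth $\le m-1$ on $X'_Z$, we are done by induction.
\end{proof}

\subsection{}
A \emph{volume function} on a smooth $A$-scheme $X$ is a formal finite sum $\varphi=\sum_i\LL^{j_i}\langle S_i\rangle$, where $S_i$ is a cylinder on $X\times_AY_i$ with $Y_i$ smooth. For a point $A\to O$ and $x\in X(O)$, put
$$
\varphi(O,x)=\sum_i\LL^{j_i}\vol_O(S_{i,x}),\qquad\int_A\varphi=\sum_i\LL^{j_i}\vol_A(S_i).
$$
A cylinder $S$ on $X$ gives the volume function $\one_S$. A volume function on $X_1\times_AX_2$ can be read as one on $X_1$, written $\int\varphi\,dx_2$. Its value at $(O,x_1)$ is $\int_O\varphi(x_1,\cdot)$, and it has the same integral as $\varphi$. So the content of the Fubini Theorem is that the integral depends only on the values. See \cite{CH2} for a result in this spirit in residue characteristic zero.

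\begin{theorem}[Fubini]\label{fubini}
Let $\varphi$ and $\psi$ be volume functions on $X$. If $\varphi(O,x)=\psi(O,x)$ for all $(O,x)$, then $\int_A\varphi=\int_A\psi$ in $\cM^+_{\kappa(A)}$. In residue characteristic $p$, for any family $\fa$ in $\kappa(A)$, the same holds with all equalities read in the rings $\cM_E/N_E(\fa)$.
\end{theorem}

\begin{proof}
We treat both cases together, using Lemma \ref{N}(1) instead of (G1) and (G2) in the second. By (V1) and (G2) we may suppose that $X=\Spec A$. Suppose that $\int_A\varphi\ne\int_A\psi$. By (V2) and (G2), the same inequality holds over some successor of $A$. Repeating this, we get a chain of successors $A=A_0\subset A_1\subset\cdots$ over each of which the integrals differ.

Since $\fm_{A_i}\subset\pi A_{i+1}$, the union $A_\infty$ is a local domain with maximal ideal $\pi A_\infty$. So $O=A_\infty/\bigcap_n\pi^nA_\infty$ is a discrete valuation ring with uniformizer $\pi$ and residue field $\varinjlim A_i/\pi=\bigcup\kappa(A_i)$. By Lemma \ref{limit} and (G1), the values of $\varphi$ and $\psi$ at $A\to O$ differ, a contradiction.
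\end{proof}

\begin{theorem}[Change of variables]\label{cov}
Let $h:Y\to X$ be a morphism of smooth $R$-schemes of relative dimension $n$. Let $S$ and $S'$ be cylinders on $Y$ and $X$ such that $h$ induces a bijection $S(O)\to S'(O)$ for every complete $O$. Suppose that $\ord\Jac h$ is bounded on $S$, and let $S_d$ be the part of $S$ where it equals $d$. Then
$$
\vol(S')=\sum_d\LL^{-d}\vol(S_d)\quad\text{in }\cM_k^+.
$$
\end{theorem}

\begin{proof}
Let $d_0$ bound $\ord\Jac h$ on $S$. Take $m>2d_0$ such that $S'$ and the $S_d$ have depth $\le m-d_0$, and consider the cylinders
$$
G_d=\{(x,y)\in X\times Y\mid y\in S_d,\ x=h(y)\bmod\pi^m\}.
$$
By (V5) and Theorem \ref{fubini}, applied on $Y$, one has $\vol(G_d)=\LL^{-mn}\vol(S_d)$.

We compute the fibers over $x\in X(O)$ by the usual argument, cf.\ \cite{DL}. By (V3) we may suppose $O$ complete. If $x\notin S'(O)$, the fibers are empty. Otherwise $x=h(y_0)$ with $y_0\in S_d(O)$ for some $d$. Let $O'$ be a complete extension of $O$ and let $(x,y)\in G_{d'}(O')$. By Newton's Lemma there is $y'$, congruent to $y$ modulo $\pi^{m-d'}$, with $h(y')=x$. Then $y'\in S_{d'}(O')$, so $y'=y_0$ and $d'=d$.

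Choose \'etale coordinates over $O$, centered at $y_0$ and at $x$, in which the Jacobian matrix of $h$ at $y_0$ is diagonal with entries $\pi^{d_i}$, where $\sum d_i=d$. Write $t_i$ for the coordinates at $y_0$. Since $2(m-d)\ge m$, the fiber of $G_d$ is the set of $y$ with the same reduction as $y_0$ and with $\ord t_i(y)\ge m-d_i$ for all $i$. Its volume is $\LL^{d-mn}$ by (V5). Theorem \ref{fubini}, applied on $X$, now gives $\sum_d\LL^{-d}\vol(G_d)=\LL^{-mn}\vol(S')$.
\end{proof}

\section{Functions with inseparable values}

From now on $k$ has characteristic $p>0$. Volume functions are allowed to have coefficients in $\ZZ$, and their values lie in the rings $\cM_E$. An extension $O\to O'$ is called separable if its residue extension is.

\begin{theorem}\label{vanish}
Let $\varphi$ be a volume function on a smooth scheme over a $\pi$-ring $A$.
\begin{enumerate}
\item If $\varphi(O,x)\equiv0$ for all $(O,x)$, then $\int_A\varphi=0$ in $\cM_{\kappa(A)}$.
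\item If $\varphi(O,x)\equiv0$ whenever $\kappa(O)$ is separable over $\kappa(A)$, then $\int_A\varphi\equiv0$.
\end{enumerate}
\end{theorem}

Note that in (1) the hypothesis is a congruence and the conclusion is an equality.

\begin{proof}
Let $\fa_0$ be the empty family in case (1), and a $p$-basis of $\kappa(A)$ in case (2). Suppose that $\int_A\varphi\notin N_{\kappa(A)}(\fa_0)$. By Theorem \ref{fubini} there is $(O_0,x)$ with $\varphi(O_0,x)\notin N_{\kappa(O_0)}(\fa_0)$. Call a pair $(O,\fa)$ \emph{active} if $O$ extends $O_0$, the family $\fa$ in $\kappa(O)$ extends $\fa_0$, and $\varphi(O,x)\notin N_{\kappa(O)}(\fa)$. This forces $\fa$ to be $p$-independent. The union of a chain of active pairs is active, by Lemmas \ref{limit} and \ref{N}(1).

Let $(O,\fa)$ be active and let $b\in\kappa(O)$. We claim that some active pair $(O',\fa')$ extending it satisfies $b\in\kappa(O')^p(\fa')$. This is clear if $(O,(\fa,b))$ is active. If it is not, Lemma \ref{N}(2) gives $V=V(b/a)$, with $a\subset\fa$, such that $[V]\varphi(O,x)\notin N_{\kappa(O)}(\fa)$. By (V4), this element is a power of $\LL$ times the integral over $O$ of the volume function
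$$
(O',\lambda)\longmapsto\one_{]V[}(\lambda)\,\varphi(O',x).
$$
By Theorem \ref{fubini} there are $O'$ and $\lambda\in\,]V[\,(O')$ with $\varphi(O',x)\notin N_{\kappa(O')}(\fa)$. The pair $(O',\fa)$ proves the claim.

Apply the claim to all elements of $\kappa(O_0)$ by transfinite induction. Do the same for the new residue field, and repeat countably many times. The union is an active pair $(O,\fa)$ in which $\fa$ is a $p$-basis of $\kappa(O)$ containing $\fa_0$. Thus $\varphi(O,x)\not\equiv0$, and in case (2) the field $\kappa(O)$ is separable over $\kappa(A)$. This contradicts the hypothesis.
\end{proof}

\section{Definable cylinders}

\subsection{}
A \emph{residual formula} is a first order formula in the sorts $O/\pi^m$, with their ring operations, the projections between them, and constants from $R$. Call $O$ \emph{rich} if $\kappa(O)$ is separably closed and of infinite degree over $\kappa(O)^p$. By an ultraproduct of rings $O$ we mean the usual ultraproduct divided by the intersection of the ideals $(\pi^m)$. It is again a $\pi$-ring of dimension one, and \L o\'s's Theorem holds for residual formulas.

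We use the following result of Ershov and Delon \cite{Er}, \cite{De}. Two separably closed fields of infinite degree of imperfection which are separable over a common subfield are elementarily equivalent over it. The next lemma is a standard consequence; see \cite{AJ} for the model theory of Cohen rings.

\begin{lem}\label{ake}
Every $O$ has a rich separable extension $O_1$, and any two such extensions satisfy the same residual sentences with parameters from $O$. An element of $O_1/\pi^m$ which is definable by a residual formula with parameters from $O$ lies in $O/\pi^m$.
\end{lem}

\begin{proof}
Every field extension of $\kappa(O)$ is the residue field of an extension of $O$, by \cite[Theorem 29.1]{Ma}. A separable extension of $O$ is $\pi$-adically formally smooth, by \cite[Theorem 28.10]{Ma}. So, if $O_1$ and $O_2$ are separable extensions, any $\kappa(O)$-isomorphism of their residue fields lifts to an $O$-morphism $O_1/\pi^M\to O_2/\pi^M$, for any $M$. This lift is bijective on graded pieces, hence bijective. If $O_1$ and $O_2$ are rich, their residue fields become $\kappa(O)$-isomorphic after passing to ultrapowers, by the quoted result and the Keisler--Shelah Theorem. This proves the first statement.

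For the second, we may by the first take $\kappa(O_1)=\kappa(O)(t_1,t_2,\ldots)^{\rm sep}$. The automorphisms of this field over $\kappa(O)$ have fixed field $\kappa(O)$. They lift to $O_1/\pi^M$, and for $M$ large the lifts fix our element $\xi$. If $\xi$ is congruent to some $o\in O$ modulo $\pi^j$, with $j<m$, then the residue of $(\xi-o)/\pi^j$ is fixed, so it lies in $\kappa(O)$. We conclude by induction on $j$.
\end{proof}

\subsection{}
A residual formula in the reductions of $x_1,\ldots,x_n$ gives a \emph{definable cylinder} $D$. By definition, $D(O)$ is the set of $x\in O^n$ which satisfy the formula in one, and hence every, rich separable extension of $O$. Thus $D$ is determined by its points in complete rich rings, and $D(O')\cap O^n=D(O)$ when $O'$ is separable over $O$.

For a tuple $u$ of polynomials over $K$, let $\Ind(u)$ be the condition that the $u_i(x)$ are integral and have $p$-independent residues. A \emph{basic set} is a Boolean combination of such conditions and of cylinders on $\Af^n_R$. It is a definable cylinder. For $m=(m_1,\ldots,m_s)$ with $m_i\ge0$, put $|m|=\sum m_i$. Say that a definable cylinder $D'\subset D\times O^s$ is a \emph{box bundle of type $m$} over $D$ if, for $O$ rich, its fiber over each $x\in D(O)$ is one coset of $\prod_i\pi^{m_i}O$.

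\begin{prop}\label{devissage}
Let $\cP$ be a class of definable cylinders, stable under renaming variables and under finite disjoint unions. Suppose that $\cP$ contains the basic sets, and that it contains $D$ whenever it contains a box bundle over $D$. Then $\cP$ contains all definable cylinders.
\end{prop}

\begin{proof}
Call $D$ \emph{good} if $D\wedge W\in\cP$ for every basic $W$, possibly in more variables. Basic sets are good. Goodness is preserved by disjoint unions and by intersection with basic sets, and it descends along box bundles. In particular it is not affected by dummy variables, which give box bundles of type $0$.

Suppose that $D$ is not good. Consider sets $\Sigma$ of basic conditions, in a set of variables containing those of $D$. Call $\Sigma$ \emph{bad} if there is no finite conjunction $W$ of members of $\Sigma$ for which $D\wedge W$ is good. The empty set is bad, and a bad set can be enlarged in two ways.

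First, if $W$ is basic, then $\Sigma\cup\{W\}$ or $\Sigma\cup\{\neg W\}$ is bad. By Zorn's Lemma, $\Sigma$ lies in a bad set which contains $W$ or $\neg W$ for every basic $W$ in its variables. We call such a set complete.

Secondly, suppose that $\Sigma$ contains $\Ind(a)$, $\ord b\ge0$ and $\neg\Ind(a,b)$. Then we may add new variables $\lambda_I$ and the condition
\begin{equation}\label{witness}
\ord\Bigl(b-\sum_I\lambda_I^pa^I\Bigr)\ge1.
\end{equation}
Under the three given conditions, the residues of the $\lambda_I$ exist and are unique. So (\ref{witness}) defines a box bundle, and the enlarged set is bad.

Alternate the two operations countably many times, treating all pairs $(a,b)$ at each stage. We obtain a complete bad set $\Sigma$ in which every such pair has a witness (\ref{witness}). For each finite conjunction $W$ from $\Sigma$, the set $D\wedge W$ is not good, so it is neither empty nor equal to $W$. By taking ultraproducts we find rich rings $O_1$ and $O_2$, with tuples $w_1$ and $w_2$ satisfying $\Sigma$, such that $w_1$ satisfies $D$ and $w_2$ does not.

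Since $\Sigma$ is complete, $\ord f(w_1)=\ord f(w_2)$ for every polynomial $f$ over $K$. So we can identify the valued fields $K(w_1)$ and $K(w_2)$. Let $O$ be their valuation ring. The field $\kappa(O)$ is generated by the residues of the integral elements $f(w_i)$, so it has a $p$-basis made of such residues. If this basis became $p$-dependent in $\kappa(O_i)$, a minimal dependent subfamily would give a pair $(a,b)$ as above. Its witness lies in $O$, which is absurd. Hence $O_1$ and $O_2$ are separable over $O$. This contradicts Lemma \ref{ake}.
\end{proof}

A \emph{presentation} of $D$ is a volume function $\varphi$ on $\Af^n_R$ such that $\varphi(O,x)\equiv\one_{D(O)}(x)$ for all $(O,x)$.

\begin{prop}\label{pres}
Every definable cylinder has a presentation. If $D'$ is a box bundle of type $m$ over $D$ and $\varphi'(x,y)$ is a presentation of $D'$, then $\LL^{|m|}\int\varphi'\,dy$ is a presentation of $D$.
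\end{prop}

\begin{proof}
We begin with the second statement. Fix $(O,x)$. If $x\in D(O)$, then by Lemma \ref{ake} there is $y_0\in O^s$ such that, in every separable extension of $O$, the fiber $D'_x$ is the box $B$ of type $m$ around $y_0$. If $x\notin D(O)$, this fiber is empty and we put $B=\emptyset$. Theorem \ref{vanish}(2), applied over $O$ to $\varphi'(x,\cdot)-\one_B$, gives $\int_O\varphi'(x,\cdot)\equiv\vol_O(B)$. This volume is $\LL^{-|m|}$ in the first case and $0$ in the second, as required.

By Proposition \ref{devissage} it remains to present the basic sets. The characteristic function of a basic set is a $\ZZ$-combination of products $\one_S\prod_t\one_{\Ind(u_t)}$, with $S$ a cylinder on which all the tuples $u_t$ are integral. Replace each factor $\one_{\Ind(u_t)}$ by the product in Lemma \ref{N}(3), and expand. We get a $\ZZ$-combination of functions $\one_S(x)[V_x]$, where $V_x\subset\Af^r$ is given by equations which are polynomial in the residues of the $u_t(x)$. Such a function is $\LL^r$ times the volume of the fiber of the cylinder $\{(x,\lambda)\mid x\in S,\ \lambda\in\,]V_x[\,\}$.
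\end{proof}

\section{Constructible motivic functions and direct images}

\subsection{}
Let now $K$ be a $(0,p,e)$-field in the sense of \cite{CL}, with $p>0$. Thus $R$ is Henselian of mixed characteristic, with a chosen uniformizer $\pi$. Let $\cT$ be either the semi-algebraic theory $\cT_{(0,p,e)}(K)$ or, for $K$ complete, the subanalytic theory $\cT_K$, see \cite[3.1]{CL}. The fraction field of any complete $O$ is a $\cT$-field. Let $\cT^{\rm sc}$ be $\cT$ together with the axioms that the valuation ring is rich. It is one of the theories allowed in \cite[3.1]{CL}.

Let $Z$ be a locally closed subvariety of $\Af^n_k$, seen as a definable subassignment. (Other varieties are treated by cutting them into such pieces.) Recall from \cite[Section 6]{CL} that the semi-ring $\cQ_+(Z)$ is generated by the definable subassignments
$$
Y\subset Z[0,m,0]=Z\times O/\pi^{m_1}\times\cdots\times O/\pi^{m_s}.
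$$
The relations are additivity, invariance under definable isomorphisms over $Z$, and the equality of $[Y\times\Af^1]$ with the class of the preimage of $Y$ when $m_1$ is increased by one. Let $\cQ(Z)$ and $\cC(Z)$ be the rings associated to $\cQ_+(Z)$ and to the semi-ring $\cC_+(Z)$ of constructible motivic functions. Write $\cC^{\rm sc}(Z)$ for the ring obtained with $\cT^{\rm sc}$, and $\mu$ for the motivic measure of \cite{CL}.

Valued field quantifiers can be eliminated in $\cT$ by \cite{CLip}, see also \cite[Section 4]{CL}. So every $Y$ as above is given by a residual formula, and every definable map $Z\to\ZZ$ takes finitely many values. By the latter, $\cC(Z)=\cQ(Z)\otimes\AA$, tensor products being over $\ZZ[\LL]$. Taking points in the residue field gives a ring morphism
$$
\iota_Z:K_0(\Var_Z)\otimes\AA\longrightarrow\cC(Z)
$$
which commutes with pull-backs and direct images. We drop the index when $Z$ is the point.

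\begin{theorem}\label{main}
There is a canonical $K_0(\Var_Z)\otimes\AA$-linear map
$$
\Delta_Z:\cC(Z)\longrightarrow K_0(\Var_Z)\otimes\AA,
$$
which factors through $\cC^{\rm sc}(Z)$ and has the following properties.
\begin{enumerate}
\item $\Delta_Z\circ\iota_Z$ is the identity. In particular $\iota_Z$ is injective.
\item For a morphism of varieties $f:Z'\to Z$, one has $\Delta_Z\circ f_!=f_!\circ\Delta_{Z'}$.
\item For a cylinder $S$ on $\Af^n_R$, one has $\Delta(\mu(S))=\vol(S)$.
\item If $k$ is perfect, $\Delta_Z$ induces an isomorphism of rings
$$
\cC^{\rm sc}(Z)\simeq K_0(\Var_Z)\otimes\AA
$$
and commutes with pull-backs. Moreover $\mu(S)=\iota(\vol(S))$ for $S$ as in (3).
\end{enumerate}
\end{theorem}

\begin{proof}
For $Y\subset Z[0,m,0]$, let $\widetilde Y\subset O^n\times O^s$ be the definable cylinder of points reducing into $Y$, and let $\varphi$ be a presentation of it. For $z\in\Af^n_k$, let $A_z$ be the local ring of $\Af^n_R$ at $z$, and read $\varphi$ as a volume function on $\Af^s$ over $A_z$. Define $\Delta_Z[Y]\in\cM_Z$ to be the function
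$$
z\longmapsto\LL^{|m|}\int_{A_z}\varphi.
$$
It is constructible by (V1), and independent of $\varphi$ by Theorem \ref{vanish}(1). It is therefore additive in $Y$.

If $G$ is the graph of a definable map from $Y$ to a product of residue rings, then $\widetilde G$ is a box bundle over $\widetilde Y$. Proposition \ref{pres} gives $\Delta_Z[G]=\Delta_Z[Y]$. Applying this to the two projections of the graph of an isomorphism, we get invariance under definable isomorphisms over $Z$. The two sides of the last relation give the definable cylinders $\widetilde Y\times O$ and $\widetilde Y$, and both are sent to $\LL\Delta_Z[Y]$. So $\Delta_Z$ is well defined on $\cQ(Z)$. Only the points in complete rich rings were used, so it factors through the ring obtained with $\cT^{\rm sc}$.

For a subvariety $V\subset Z\times\Af^r$, the function $\one_{]V[}\varphi$ presents the definable cylinder attached to $V\times_ZY$. By (V4) we get $\Delta_Z[V\times_ZY]=[V]\Delta_Z[Y]$. Also $\Delta_Z[Z]=1$. Tensoring with $\AA$ gives the linear map and (1).

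For (2), by using the graph of $f$ we may suppose that $Z'\subset\Af^{n+n'}_k$ and that $f$ is a coordinate projection. For $Y\subset Z'[0,m,0]$, the class $f_![Y]$ is that of $Y$ with $n'$ more residue field variables, and $\widetilde Y$ is unchanged. The integral $\int_{A_{z'}}\varphi$ is zero for $z'\notin Z'$, by Theorem \ref{vanish}(1). So (2) is rule (V1). For (3), let $Y$ be the image of $S$ modulo $\pi^m$, for $m$ large. Then $\mu(S)=\LL^{-mn}[Y]$ and $\widetilde Y=S$, which is presented by $\one_S$.

Suppose now that $k$ is perfect. For a definable cylinder $D\subset O^r$, let $\rho(D)\in\cC^{\rm sc}(\Af^r_k)$ be the direct image of $\one_D$ under reduction modulo $\pi$, in the sense of \cite{CL}. Let $\cP$ be the class of those $D$ for which $\rho(D)$ lies in the image of $\iota_{\Af^r_k}$. We check the hypotheses of Proposition \ref{devissage}. Stability under disjoint unions is clear. If $D'$ is a box bundle of type $m$ over $D$, then $\rho(D)=\LL^{|m|}{\rm pr}_!\rho(D')$ by the Fubini Theorem of \cite{CL}, so $D'\in\cP$ implies $D\in\cP$.

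Next let $S$ be a cylinder on $\Af^r_R$, and iterate the construction in (\ref{dec}) over $R$ until the depth is zero. Since $k$ is perfect, each center is smooth. So each dilatation is smooth over $R$ and maps bijectively onto the tube of its center, with Jacobian of order $c$. Thus $S$ is the disjoint union of the images of finitely many smooth $R$-schemes $X_i\to\Af^r_R$, each injective on $O$-points with Jacobian of constant order $d_i$, and $\vol(S)=\sum_i\LL^{-r-d_i}[X_{i,k}]$. Piecewise on $X_{i,k}$, \'etale coordinates and Hensel's Lemma definably identify the fibers of the reduction map of $X_i$ with cosets of $(\pi O)^r$. The change of variables formula of \cite{CL} then gives
$$
\rho(S)=\sum_i\LL^{-r-d_i}\,\iota_{\Af^r_k}[X_{i,k}\to\Af^r_k].
$$
So $S\in\cP$. The same computation for $\cT$ gives $\mu(S)=\iota(\vol(S))$.

Finally, let $u$ be a tuple which is integral on a cylinder, and write $\bar u$ for its residue. Over $\Ind(u_{<j})$, the family $V(\bar u_j/\bar u_{<j})$ is the graph of a definable map on the locus where $\Ind(u_{\le j})$ fails. Hence, on that cylinder,
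$$
\one_{\Ind(u)}=\prod_j\bigl(1-[V(\bar u_j/\bar u_{<j})]\bigr)
$$
as constructible motivic functions. Expanding as in the proof of Proposition \ref{pres}, we see that for $D$ basic, $\rho(D)$ is a $\ZZ[\LL]$-combination of elements ${\rm pr}_!\rho(S)$ with $S$ a cylinder. So $\cP$ contains the basic sets, and therefore all definable cylinders.

For $Y\subset Z[0,m,0]$, the class $[Y]$ is the restriction to $Z$ of $\LL^{n+|m|}{\rm pr}_!\rho(\widetilde Y)$. Hence $\iota_Z$ maps onto $\cC^{\rm sc}(Z)$. By (1), this surjection is bijective with inverse $\Delta_Z$. It is a ring morphism commuting with pull-backs, so the same holds for $\Delta_Z$.
\end{proof}

For a definable morphism $f:X\to Z$ from any definable subassignment to a variety, and for $\varphi$ integrable on $X$ in the sense of \cite[Section 11]{CL}, we can now put
$$
\int_{X/Z}\varphi:=\Delta_Z(f_!\varphi)\ \in K_0(\Var_Z)\otimes\AA.
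$$

\begin{cor}\label{cor}
For any residue field $k$, these integrals are additive, satisfy the change of variables formula and the Fubini--Tonelli Theorem of \cite[Section 10]{CL}, and commute with direct images in $Z$. For $H\in R[x_1,\ldots,x_n]$, the series
$$
\sum_{i\ge0}\vol(\{\ord H=i\})\,T^i
$$
is rational over $K_0(\Var_k)\otimes\AA$, with denominator a product of factors $1-\LL^aT^b$, where $a\in\ZZ$ and $b>0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the identities of \cite[Sections 10 and 11]{CL}, and to the rational series $Z_{\rm mot}(T)$ of \cite[Section 9]{CL}.
\end{proof}

For $k$ perfect, $\delta\circ\iota$ is the projection to the modified ring. So $\Delta$ lifts $\delta$ on the image of $\iota$, which contains the coefficients of the above series and the integrals of gauge forms. It does not lift $\delta$ everywhere, since $\delta$ interprets quantifiers in algebraically closed residue fields: the sentence saying that the residue field is perfect is sent to $1$ by $\delta$ and to $0$ by $\Delta$.

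The signs coming from Lemma \ref{N}(3) cannot be avoided.

\begin{prop}\label{signs}
If $k\ne{\mathbb F}_p$, there is no additive map $\cQ_+(\pt)\to\cM_k^+$ which sends the class of each variety to its class.
\end{prop}

\begin{proof}
Let $E$ be an elliptic curve over $k$ with $j(E)\notin{\mathbb F}_p$. The Frobenius morphism $E\to E^{(p)}$ is injective on points in any field, and the complement of its image is definable. A map as in the statement would thus give $[E^{(p)}]=[E]+\alpha$ in $\cM_k^+$. Then, for $r$ large, $E\times\Af^r$ embeds piecewise into $E^{(p)}\times\Af^r$, so these varieties are birational. Their Albanese varieties $E$ and $E^{(p)}$ are then isomorphic, whereas $j(E)^p\ne j(E)$.
\end{proof}

\section{Varieties with volume forms}

Suppose that $k$ is perfect. Let $X$ be a smooth, quasi-compact and separated rigid variety of dimension $n$ over a complete $K$ of mixed characteristic, with a gauge form $\omega$ and a weak N\'eron model $\cX$. In \cite[Section 12]{CL} the integral $\int_X|\omega|$ is computed in $\cC_+(\pt)$ in terms of $\cX$. Applying Theorem \ref{main} to that formula gives
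$$
\Delta\Bigl(\int_X|\omega|\Bigr)=\LL^{-n}\sum_{C\in\pi_0(\cX_k)}[C]\,\LL^{-\ord_C\omega}\quad\text{in }K_0(\Var_k)\otimes\AA.
$$
So the right hand side does not depend on $\cX$ in the unmodified ring. For algebraic varieties we get a finer statement, in any characteristic.

\begin{prop}\label{neron}
Let $R$ be any discrete valuation ring with perfect residue field $k$. Let $X$ be a smooth $K$-variety of pure dimension with a gauge form $\omega$ and a weak N\'eron model $\cX$. Then
$$
\sum_{C\in\pi_0(\cX_k)}[C]\,\LL^{-\ord_C\omega}\ \in\cM^+_k
$$
does not depend on $\cX$. In other words, for two weak N\'eron models and $r$ large, the two varieties $\coprod_CC\times\Af^{r-\ord_C\omega}$ are piecewise isomorphic.
\end{prop}

\begin{proof}
By N\'eron smoothening \cite[3.1]{BLR}, two weak N\'eron models are dominated by a third. So it is enough to treat a morphism $h:\cX'\to\cX$ of weak N\'eron models. Since $k$ is perfect, every $O$ has ramification index one over $R$ in the sense of \cite[3.6]{BLR}. By loc.\ cit., both $\cX'(O)$ and $\cX(O)$ are then equal to $X(O[1/\pi])$. Let $C'$ be a component of $\cX'_k$ mapping into a component $C$ of $\cX_k$. On $]C'[$ one has $\ord\Jac h=\ord_{C'}\omega-\ord_C\omega$. Apply Theorem \ref{cov} to $]C[$ and its preimage, multiply by $\LL^{-\ord_C\omega}$, and sum over $C$.
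\end{proof}

\end{document}
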